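\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Sharp conditions for regularity of optimal transport with Euclidean distance squared cost on the embedded sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension we find the largest $L_n$ such that $\|Df\|+\|Dg\|\le L_n$ forces the optimal plan between the densities $e^f$ and $e^g$ on $\S^n$, for the cost $|x-y|^2/2$, to be given by a diffeomorphism. We also find the sharp condition for every concave modulus of continuity, and the threshold in Wasserstein distance up to an absolute factor.
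\end{abstract}

\section{Introduction}

We sharpen the two regularity theorems of Kitagawa and Warren \cite{KW}. The cost is $|x-y|^2/2$ on $\S^n\subset\R^{n+1}$. Unless stated otherwise,
\[
\mu=\rho\,d\Vol=e^f d\Vol,\qquad \nu=\bar\rho\,d\Vol=e^g d\Vol
\]
are probability measures with $f,g$ smooth. We call the pair $(\mu,\nu)$ \emph{regular} if its optimal plan is unique and is induced by a smooth diffeomorphism. We say that it \emph{splits} if no optimal plan is induced by a Borel map.

\begin{thm}\label{thm:main}
Let $n\ge1$. For $L>0$ define $\tau_L:[0,\pi]\to[0,\pi]$ by
\begin{equation}\label{tauL}
\int_0^{\tau_L(\theta)}e^{L(r-\pi)/2}\sin^{n-1}r\,dr=\int_0^{\theta}e^{-Lr/2}\sin^{n-1}r\,dr,
\end{equation}
and let $L_n$ be the smallest $L>0$ for which
\begin{equation}\label{Ln}
I(L):=\int_0^\pi\sin(\tau_L(\theta)-\theta)\,d\theta=2.
\end{equation}
\begin{enumerate}
\item[(i)] If $\|Df\|+\|Dg\|\le L_n$, then $(\mu,\nu)$ is regular.
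\item[(ii)] For every $L>L_n$, some pair with $\|Df\|,\|Dg\|\le L/2$ splits.
\item[(iii)] We have $L_n>n$ and $\ell(n-1)\le L_n\le\ell n$, where $\ell<5/4$ is the smallest positive root of
\begin{equation}\label{ell}
\int_0^{\pi/2}\sin\bigl(2\arctan(\tanh(\ell t/2)\cot t)\bigr)\,dt=1.
\end{equation}
\end{enumerate}
\end{thm}

Numerically, $\ell\approx1.196$.

\begin{thm}\label{thm:W}
Let $n\ge2$ and $J(a):=\int_{\S^n}(x_1-a)_+^2\,d\Vol$. Let $a_n$ be the smallest root in $[\frac12,1)$ of $n^2a^2J(a)=J(1-a)$, and put $\Lambda_n:=J(1-a_n)/12$. If the optimal cost $W_2^2(\mu,\nu)$ satisfies
\begin{equation}\label{Wcond}
W_2^2(\mu,\nu)<\Lambda_n\max\{\min\rho,\min\bar\rho\},
\end{equation}
then $(\mu,\nu)$ is regular. With $750\Lambda_n$ in place of $\Lambda_n$, some pair satisfying \eqref{Wcond} splits.
\end{thm}

Parts (i) and (ii) of Theorem~\ref{thm:main} come from a more general result. A \emph{modulus} is a continuous, concave, nondecreasing function $\Omega\not\equiv0$ on $[0,\pi]$ with $\Omega(0)=0$. Let $\osc_sf$ be the supremum of $|f(x)-f(x')|$ over points at geodesic distance at most $s$, and let $V(\theta):=\int_0^\theta\sin^{n-1}r\,dr$. Given $\Omega$, solve
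\begin{equation}\label{ode}
\frac{d}{d\theta}V(\tau(\theta))=e^{\Omega(\pi-\theta-\tau(\theta))/2}\sin^{n-1}\theta,\qquad\tau(0)=0,
\end{equation}
up to the point $\theta_0$ at which $\theta_0+\tau(\theta_0)=\pi$.

\begin{thm}\label{thm:mod}
Let $n\ge1$ and let $\Omega$ be a modulus. If
\begin{equation}\label{crit}
\Phi(\theta):=\int_\theta^{\theta_0}\bigl(\sin2s-\sin(\tau(s)-s)\bigr)\,ds\ge0\quad\text{for all }\theta\in[0,\theta_0],
\end{equation}
then every pair with $\osc_sf+\osc_sg\le\Omega(s)$ for all $s$ is regular, and its optimal map moves no point farther than $\pi-2\theta_0<\pi/2$. If \eqref{crit} fails, some pair with $\osc_sf,\osc_sg\le\Omega(s)/2$ for all $s$ splits.
\end{thm}

When no derivative is controlled, the threshold has a closed form.

\begin{cor}\label{cor:osc}
Let $K_n:=V(3\pi/4)/V(\pi/4)$, so that $K_1=3$ and $K_2=3+2\sqrt2$. If
\[
\frac{\max\rho}{\min\rho}\cdot\frac{\max\bar\rho}{\min\bar\rho}\le K_n^2,
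\]
then $(\mu,\nu)$ is regular. Whenever $A,B\ge1$ and $AB>K_n^2$, some pair whose two ratios are at most $A$ and $B$ splits.
\end{cor}

Gangbo and McCann \cite{GM} showed that optimal plans for this cost lie on the graphs of two maps and can need both. McCann and Sosio \cite{MS} proved local H\"older continuity of these maps away from a degenerate set. By contrast, for the squared geodesic distance all smooth positive densities give a smooth map \cite{Loe}. Kitagawa and Warren \cite{KW} proved regularity when $\|Df\|+\|Dg\|<(n-1)\omega_0/\pi\approx0.271(n-1)$, where $\omega_0e^{\omega_0}=2$. They also proved it under a condition of the form \eqref{Wcond}, with a constant exponentially smaller than $\Lambda_n$ (see Remark~\ref{rmk:compare}). Jeong and Kitagawa \cite{JK} obtained Monge solutions for small $W_2$ on boundaries of $C^1$ convex bodies. We know of no earlier improvement of the constants in \cite{KW}.

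We use the equation and the continuity method of \cite{KW}. There, following Delano\"e and Loeper \cite{DL}, the maximum principle is applied to $|Du|^2$, and splitting is excluded in a separate step. We instead apply it to $u(x)+v(y)-\omega(d(x,y))$, where $u,v$ are the two potentials and $\omega$ comes from a rotationally symmetric model. This bounds the gradient and proves global optimality at once, with equality in the model. Doubling the variables is a standard device \cite{IL}, and its use for sharp comparison with one-dimensional models is taken from Andrews and Clutterbuck \cite{AC}.

Two things are left open: the exact constant in \eqref{Wcond}, and the best bounds on $\|Df\|$ and $\|Dg\|$ when these are prescribed separately and are unequal.

Section~\ref{sec:setup} introduces the equation and Section~\ref{sec:model} studies the model. Sections~\ref{sec:grad} and~\ref{sec:W} contain the two a priori estimates. Section~\ref{sec:split} constructs the examples, and Section~\ref{sec:proofs} completes the proofs.

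\medskip
\noindent\textbf{Notation:}

\smallskip
\begin{tabular}{lll}
Symbol & Meaning & Location\\ \hline
$\inner{\cdot}{\cdot}$, $|\cdot|$ & inner product and norm of $\R^{n+1}$ & \\
$d$, $D$, $\Delta$ & distance, covariant derivative, Laplacian on $\S^n$ & \\
$\|Du\|$ & $\sup|Du|$ & \\
$\beta$, $w$, $T$ & quantities attached to a potential $u$ & \eqref{defs}\\
$S$, $v$ & inverse map and dual potential & Lemma~\ref{lem:dual}\\
$\delta(\theta)$, $\delta_0$ & $\tau(\theta)-\theta$ and $\pi-2\theta_0$ & Section~\ref{sec:model}\\
$\omega$ & comparison function & \eqref{omega}\\
$\Gamma(a)$ & $\Vol\{x_1\ge a\}$ & Section~\ref{sec:W}
\end{tabular}

\section{Set up}\label{sec:setup}

\subsection{Plans and potentials}

On the sphere $|x-y|^2/2=1-\inner xy$, so optimal plans maximize $\int\inner xy\,d\gamma$. We use three standard facts, valid for arbitrary probability measures \cite[Theorems 5.10 and 5.20]{Vil}.
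\begin{itemize}
\item The support of an optimal plan is monotone: $\inner{x-x'}{y-y'}\ge0$ for any two of its points $(x,y)$ and $(x',y')$.
\item There are Lipschitz functions with $u(x)+v(y)\ge\inner xy$, with equality on the support of every optimal plan. Conversely, if bounded Borel functions satisfy this inequality and some plan is concentrated on the set of equality, then the optimal plans are exactly those concentrated on that set.
\item Weak limits of optimal plans are optimal.
\end{itemize}
By \emph{smoothing} a function or a measure we mean averaging its rotations against a smooth approximate identity on $SO(n+1)$. This preserves upper and lower bounds and does not increase $\osc_s$.

\subsection{The equation}

For $u\in C^2(\S^n)$ with $\|Du\|<1$, put
\begin{equation}\label{defs}
\beta:=\sqrt{1-|Du|^2},\qquad w:=D^2u+\beta\,\Id,\qquad T(x):=Du(x)+\beta(x)x\in\S^n.
\end{equation}
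The map $T$ is the one called $T^+$ in \cite{KW}. Note that $|Du(x)|=\sin d(x,T(x))$.

\begin{defin}
The function $u$ is admissible if $\|Du\|<1$ and $w>0$.
\end{defin}

\begin{lemma}\label{lem:dual}
If $u$ is admissible, then $T$ is a diffeomorphism with Jacobian $\det w/\beta$. If $u$ is also smooth, let $S:=T^{-1}$ and $v(y):=\inner{S(y)}y-u(S(y))$. Then $\|Dv\|<1$, and $S$ is the map attached to $v$ by \eqref{defs}.
\end{lemma}

\begin{proof}
The component of $DT(x)\xi$ tangent to the sphere at $x$ is $w\xi$. Orthogonal projection from the tangent space at $T(x)$ to that at $x$ has determinant $\inner x{T(x)}=\beta$. This gives the Jacobian, so $T$ is a covering map. It is homotopic to the identity, and so has one sheet.

If $x=S(y)$, then $y-Du(x)$ is normal to the sphere at $x$. Hence $Dv(y)$ is the tangential part of $S(y)$ at $y$. Since $\inner{S(y)}y>0$, the last claim follows.
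\end{proof}

Thus $T_\#\mu=\nu$ exactly when
\begin{equation}\label{eqn}
\det w=\beta\,e^{f-g\circ T}.
\end{equation}
From now on a \emph{solution} is a smooth admissible solution of \eqref{eqn}. We will often use the following consequence of the definitions.

\begin{rmk}\label{rmk:critical}
If $\inner xy>0$ and $Du(x)$ is the tangential part of $y$ at $x$, then $y=T(x)$, and so $u(x)+v(y)=\inner xy$.
\end{rmk}

\begin{lemma}\label{lem:optimal}
If $u$ is a solution and $u(x)+v(y)\ge\inner xy$ for all $x,y$, then $(\mu,\nu)$ is regular, with optimal map $T$.
\end{lemma}

\begin{proof}
Equality holds on the graph of $T$. So $T$ is optimal, and any optimal plan $\gamma$ is concentrated on the set of equality. By Remark~\ref{rmk:critical}, the part of $\gamma$ in $\{\inner xy>0\}$ lies on the graph of $T$. The remaining part $\gamma^-$ therefore has marginals $\mu^-$ and $T_\#\mu^-$ for some measure $\mu^-$, and
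\[
0\ge\int\inner xy\,d\gamma^-=\int(u+v\circ T)\,d\mu^-=\int\beta\,d\mu^-.
\]
Hence $\mu^-=0$.
\end{proof}

\section{Calculations in the model problem}\label{sec:model}

Fix a modulus $\Omega$. As an equation for $z=V(\tau)$, \eqref{ode} has a right side that is continuous, and nonincreasing in $z$. It therefore has a unique solution. Since $\Omega>0$ on $(0,\pi]$, we have $\tau(\theta)>\theta$ on $(0,\theta_0]$, and $\theta_0<\pi/2$. Also
\begin{equation}\label{ode2}
\tau'\Bigl(\frac{\sin\tau}{\sin\theta}\Bigr)^{n-1}=e^{\Omega(\pi-\theta-\tau)/2}.
\end{equation}
As $\theta\to0$ we have $V(\tau)/V(\theta)\to e^{\Omega(\pi)/2}$. It follows that $\tau\in C^1[0,\theta_0]$, with
\[
\tau'(0)=\kappa:=e^{\Omega(\pi)/(2n)}>1,\qquad\tau'(\theta_0)=1.
\]
Write $\delta(\theta):=\tau(\theta)-\theta$ and $\delta_0:=\delta(\theta_0)=\pi-2\theta_0$.

The map $\sigma:=\pi-\tau$ takes $[0,\theta_0]$ decreasingly onto $[\theta_0,\pi]$. We extend it to an involution of $[0,\pi]$, and extend $\tau=\pi-\sigma$ and $\delta$ accordingly. Then $\delta\circ\sigma=\delta$. For $\Omega(s)=Ls$ the extended function is $\tau_L$.

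We also use $t:=(\pi-\theta-\tau)/2\in[0,\pi/2]$ as a variable on $[0,\theta_0]$, and regard $h:=\delta/2$ as a function of $t$. Then
\[
h'=\frac{1-\tau'}{1+\tau'},\qquad \frac{\sin\tau}{\sin\theta}=\frac{\cos(t-h)}{\cos(t+h)},
\]
so $h(\pi/2)=0$ and \eqref{ode2} becomes
\begin{equation}\label{odeh}
\artanh(-h')=E(t,h):=\tfrac14\Omega(2t)-(n-1)\artanh(\tan t\tan h).
\end{equation}

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(a)] $\tau'>1$ on $[0,\theta_0)$. In particular $0\le\delta\le\delta_0$.
\item[(b)] If \eqref{crit} holds, then $\theta_0>\pi/4$.
\item[(c)] If $\theta_0\ge\pi/4$, the integrand in \eqref{crit} is positive for $s\in[\pi/4,\theta_0)$, and has the sign of $3s-\tau(s)$ for $s\in(0,\pi/4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for $n=1$, so let $n\ge2$. We have $h'(\pi/2)<0$. Suppose that $h'$ has a zero in $(0,\pi/2)$. Let $t_1$ be the largest one and $h_1=h(t_1)>0$. The function $E(\cdot,h_1)$ is strictly concave and vanishes at $0$ and at $t_1$. So $E(t,h_1)\le-c(t-t_1)$ for some $c>0$ and $t$ slightly above $t_1$. Since $h(t)-h_1=o(t-t_1)$, we get $E(t,h(t))<0$ there. This means $h'>0$, a contradiction.

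(b) Suppose $\theta_0\le\pi/4$. Since $\delta'(\theta_0)=0$, for $s$ slightly below $\theta_0$ we have
\[
|\delta(s)-\pi/2|=\pi/2-2\theta_0+o(\theta_0-s)<\pi/2-2s.
\]
The integrand is then negative, and \eqref{crit} fails.

(c) By (a), $0\le\delta\le\pi/2$. For $s\le\pi/4$, compare $\delta(s)$ with $2s\le\pi/2$. For $\pi/4\le s<\theta_0$, use $\delta(s)<\pi-2s\le\pi/2$.
\end{proof}

\begin{lemma}\label{lem:linear}
The number $L_n$ exists, and for $\Omega(s)=Ls$ the following are equivalent: \eqref{crit} holds; $L\le L_n$; $\delta_0\le\pi/2$ and $I(L)\le2$.
\end{lemma}

\begin{proof}
Using $\delta\circ\sigma=\delta$ and then $1+\tau'=2+\delta'$, we find
\begin{equation}\label{Iforms}
I(L)=\int_0^{\theta_0}(1+\tau')\sin\delta\,d\theta=2\int_0^{\pi/2}\sin2h\,dt=2-2\Phi(0).
\end{equation}
The point $\theta_0$ is the median of the density $e^{-Lr/2}\sin^{n-1}r$ on $[0,\pi]$. As $L$ grows it decreases strictly and continuously from $\pi/2$ to $0$, so it equals $\pi/4$ for a unique $L=L^*$. For $L\ge L^*$, \eqref{crit} fails by Lemma~\ref{lem:model}(b).

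Let $L\le L^*$. On $(0,\pi/3]$, the sign of $3s-\tau(s)$ is that of
\[
H(s):=\int_0^{3s}e^{L(r-\pi)/2}\sin^{n-1}r\,dr-\int_0^se^{-Lr/2}\sin^{n-1}r\,dr.
\]
On $(0,\pi/3)$, the sign of $H'$ is that of
\[
\log3+L(4s-\pi)/2+(n-1)\log(1+2\cos2s),
\]
which is concave and not constant on any interval. So $H$ strictly decreases, increases and decreases on three consecutive, possibly empty, intervals. As $H(0)=0$ and $H(\pi/3)>0$, there is $s_1\ge0$ with $H<0$ on $(0,s_1)$ and $H>0$ on $(s_1,\pi/3]$.

By Lemma~\ref{lem:model}(c), $\Phi$ first increases and then decreases to $\Phi(\theta_0)=0$. Therefore \eqref{crit} is equivalent to $\Phi(0)\ge0$, that is, to $I(L)\le2$. In particular $I(L^*)>2$.

Finally, $\tau_L(\theta)$ increases strictly with $L$ for $0<\theta<\pi$, because the two densities in \eqref{tauL} have monotone likelihood ratios in $L$. Since $\delta\le\pi/2$ when $L\le L^*$, the function $I$ is continuous and strictly increasing on $(0,L^*]$, and $I(0+)=0$. So $L_n$ is the unique root of $I=2$ in $(0,L^*)$, and the equivalences follow.
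\end{proof}

\begin{lemma}\label{lem:size}
The bounds in Theorem~\ref{thm:main}(iii) hold.
\end{lemma}

\begin{proof}
Write $L=2n\alpha$, $q=\tanh\alpha t$ and $k_\alpha(t):=\arctan(q\cot t)$. Then $k_\alpha\le k_\alpha(0)=\arctan\alpha$, and
\[
q+k_\alpha'=\frac{(1-q^2)\cos t\,(\alpha\sin t-q\cos t)}{\sin^2t+q^2\cos^2t}\ge0.
\]
Equation \eqref{odeh} reads
\begin{equation}\label{odelin}
\artanh(-h')+(n-1)\artanh(\tan t\tan h)=n\alpha t.
\end{equation}
Wherever $h<k_\alpha$, it gives $-h'\ge q\ge-k_\alpha'$. Both functions vanish at $\pi/2$, so integrating over a maximal interval on which $h<k_\alpha$ shows that there is no such interval. Thus $h\ge k_\alpha$, and \eqref{odelin} then gives $-h'\le q$. Dropping the nonnegative first term of \eqref{odelin} gives one more bound. Altogether,
\begin{equation}\label{hbounds}
k_\alpha\le h\le\frac1\alpha\log\frac{\cosh(\alpha\pi/2)}{\cosh\alpha t},\qquad h\le k_{n\alpha/(n-1)}\quad(n\ge2).
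\end{equation}

The function $G(\alpha):=\int_0^{\pi/2}\sin2k_\alpha\,dt$ is strictly increasing on $[0,1]$, with $G(0)=0$. If $\alpha^2\le\frac12$, then $\cosh^{-2}\alpha t\ge e^{-t^2/2}\ge\cos t$, so $q\ge\alpha\sin t$ and
\[
G(\alpha)\ge\int_0^{\pi/2}\frac{2\alpha\cos t\,dt}{1+\alpha^2\cos^2t}=\frac{2\arsinh\alpha}{\sqrt{1+\alpha^2}}.
\]
At $\alpha=5/8$ the right side is $1.0008\ldots$. So $\ell$ exists and $\ell<5/4$.

For $L=L_n$ we have $k_\alpha\le h<\pi/4$. Hence $\alpha<1$, and $G(\alpha)\le1$ by \eqref{Iforms}. This proves $L_n\le\ell n$. For $L=\ell(n-1)$ and $n\ge2$ we have $h\le k_{\ell/2}<\pi/4$, so $I(L)\le2$, and $L\le L_n$ by Lemma~\ref{lem:linear}.

For $L=n$, \eqref{hbounds} gives
\[
2h\le p(t):=4\log\frac{\cosh(\pi/4)}{\cosh(t/2)}<1.13.
\]
At $t=j\pi/16$, $j=0,\dots,8$, the values of $\sin p$ are, within $10^{-5}$,
\[
.90204,\ .89357,\ .86635,\ .81541,\ .73364,\ .61371,\ .45046,\ .24359,\ 0.
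\]
The Simpson sum for $\int_0^{\pi/2}\sin p$ is therefore below $0.9994$. We have $|p'|\le3/2$ and $|p''|,|p'''|,|p''''|\le1$, so $|(\sin p)''''|<29$, and Simpson's error is below $0.0004$. Thus $I(n)<2$, and $n<L_n$ by Lemma~\ref{lem:linear}.
\end{proof}

\section{Gradient estimate: Theorem~\ref{thm:mod}}\label{sec:grad}

Assume \eqref{crit}, so that $\delta_0<\pi/2$. Define $\omega$ on $[0,\pi]$ by
\begin{equation}\label{omega}
\begin{aligned}
\omega(d)&:=\cos d&&(0\le d\le\delta_0),\\
\omega(\pi-2\theta)&:=\cos(\pi-2\theta)+2\Phi(\theta)&&(0\le\theta\le\theta_0).
\end{aligned}
\end{equation}
Then $\omega\ge\cos$, and the inequality is strict on $(\delta_0,\pi/2]$ by Lemma~\ref{lem:model}(c). The function $\omega$ is $C^1$, and at $d=\pi-2\theta>\delta_0$,
\begin{equation}\label{omegaprime}
\omega'=-\sin\delta,\qquad\omega''=\tfrac12(\tau'-1)\cos\delta.
\end{equation}

\begin{prop}\label{prop:twopoint}
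Suppose that $\osc_sf+\osc_sg<\Omega(s)$ for all $s\in(0,\pi]$. Then every solution $u$ satisfies
\begin{equation}\label{twopoint}
u(x)+v(y)\ge\omega(d(x,y))\ge\inner xy\qquad\text{for all }x,y\in\S^n.
\end{equation}
Consequently $d(x,T(x))\le\delta_0$ and $\|Du\|\le\sin\delta_0$.
\end{prop}

\begin{proof}
Let $Z(x,y):=u(x)+v(y)-\omega(d(x,y))$ attain its minimum at $(x,y)$, and write $d=d(x,y)$. If $d\le\delta_0$, then $\omega$ agrees with $\cos$ to first order at $d$. So $Du(x)$ is the tangential part of $y$, and $Z(x,y)=0$ by Remark~\ref{rmk:critical}. It remains to exclude $d=\pi-2\theta$ with $0\le\theta<\theta_0$. Below, $\tau$, $\tau'$ and $\delta$ are evaluated at $\theta$.

Suppose first that $\theta>0$. Choose orthonormal frames at $x$ and at $y$ as follows. The first vector at each point is directed along the minimizing geodesic toward the other point. The remaining $n-1$ vectors are common to both frames and orthogonal to $x$ and $y$. In the direction $(\xi,\eta)$, the first and second variations of $d$ are
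\[
-\xi_1-\eta_1\qquad\text{and}\qquad\sum_{i>1}\Bigl((\xi_i^2+\eta_i^2)\cot d-\frac{2\xi_i\eta_i}{\sin d}\Bigr).
\]
By \eqref{omegaprime} and the first order condition, $Du(x)$ and $Dv(y)$ have length $\sin\delta$ and point along the first frame vectors. So $T(x)$ and $S(y)$ lie on the geodesic, at distance $\delta$ from $x$ and from $y$ respectively. Therefore
\begin{equation}\label{distances}
d(x,S(y))=d(y,T(x))=d-\delta=\pi-\theta-\tau>0.
\end{equation}

Put $w=D^2u(x)+\cos\delta\,\Id$ and $\bar w=D^2v(y)+\cos\delta\,\Id$. The second order condition is
\begin{equation}\label{second}
\inner{w\xi}\xi+\inner{\bar w\eta}\eta\ge\inner{P\xi}\xi+\inner{P\eta}\eta+2\inner{Q\xi}\eta,
\end{equation}
where $P$ and $Q$ are diagonal, with
\begin{align*}
P_{11}&=\tfrac12(\tau'+1)\cos\delta,&Q_{11}&=\tfrac12(\tau'-1)\cos\delta,\\
P_{ii}&=\frac{\sin(d-\delta)}{\sin d},&Q_{ii}&=\frac{\sin\delta}{\sin d}\qquad(i>1).
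\end{align*}
Since $P>0$, the right side of \eqref{second} is at least $2\inner{M\xi}\eta$, where
\[
M:=P+Q=\operatorname{diag}\Bigl(\tau'\cos\delta,\frac{\sin\tau}{\sin\theta},\dots,\frac{\sin\tau}{\sin\theta}\Bigr).
\]
Taking $\xi=w^{-1}M\eta$ gives $\bar w\ge Mw^{-1}M$, and hence $\det w\det\bar w\ge(\det M)^2$. By Lemma~\ref{lem:dual} and \eqref{ode2},
\begin{equation}\label{jac}
\det DT(x)\,\det DS(y)=\frac{\det w\det\bar w}{\cos^2\delta}\ge e^{\Omega(\pi-\theta-\tau)}.
\end{equation}

Now suppose that $\theta=0$, so that $y=-x$. The two tangent spaces coincide as subspaces of $\R^{n+1}$. By \eqref{omegaprime},
\[
\omega\bigl(d(\exp_x\xi,\exp_y\eta)\bigr)=\omega(\pi)+\tfrac14(\kappa-1)|\xi+\eta|^2+o(|\xi|^2+|\eta|^2).
\]
So $T(x)=x$ and $S(y)=y$, and \eqref{second} holds with $P=\frac12(\kappa+1)\Id$ and $Q=\frac12(\kappa-1)\Id$. As $\kappa^{2n}=e^{\Omega(\pi)}$, both \eqref{distances} and \eqref{jac} remain true.

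On the other hand, $T_\#\mu=\nu$ and $S_\#\nu=\mu$. By \eqref{distances} and the hypothesis,
\begin{align*}
\log\bigl(\det DT(x)\det DS(y)\bigr)&=[f(x)-f(S(y))]+[g(y)-g(T(x))]\\
&<\Omega(\pi-\theta-\tau).
\end{align*}
This contradicts \eqref{jac} and proves \eqref{twopoint}.

For the last claim take $y=T(x)$. Then $d<\pi/2$ and $\cos d=u(x)+v(y)\ge\omega(d)$, which forces $d\le\delta_0$.
\end{proof}

\section{Gradient estimate: Theorem~\ref{thm:W}}\label{sec:W}

Let $n\ge2$ and write $a=a_n$. This root exists because $n^2a^2J(a)-J(1-a)$ is nonnegative at $a=\frac12$ and negative at $a=1$. As in \cite[Section 5]{KW}, we show that one long displacement forces a definite cost. The gain comes from locating the mean of the potential.

\begin{prop}\label{prop:W}
Let $u$ be a solution with $u(x)+v(y)\ge\inner xy$ for all $x,y$. If equality holds at a point $(x_0,y_0)$ with $\inner{x_0}{y_0}\le\epsilon$, where $\epsilon\ge0$, then
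\[
W_2^2(\mu,\nu)\ge\tfrac1{12}J(1-a+\epsilon)\min\rho.
\]
\end{prop}

\begin{proof}
Put $\mathcal E:=\int|T(x)-x|^2d\Vol$. Then $\mathcal E\ge\int|Du|^2$, and $W_2^2\ge\frac12\mathcal E\min\rho$ by Lemma~\ref{lem:optimal}. It suffices to prove $6\mathcal E\ge J(1-a+\epsilon)$.

Normalize the potentials so that $v(y_0)=0$. Then $u(x_0)\le\epsilon$, so $v(y)\ge\inner{x_0}y-\epsilon$. Since $u(x)=\inner x{T(x)}-v(T(x))$, we obtain
\begin{equation}\label{sandwich}
\inner x{y_0}\le u(x)\le\epsilon+1-\inner x{x_0}+|x-x_0|\,|T(x)-x|.
\end{equation}
Let $\bar u$ be the mean of $u$ with respect to volume, and $\phi:=u-\bar u$. Poincar\'e's inequality gives $\int\phi^2\le\mathcal E/n$.

Suppose $\bar u\le a$. The function $z=\inner x{y_0}$ satisfies $\operatorname{div}(zDz)=1-(n+1)z^2$, so
\[
\int\bigl((n+1)z^2-1\bigr)\phi^2=2\int z\phi\inner{Dz}{D\phi}\le\frac{n+1}2\int z^2\phi^2+\frac{2\mathcal E}{n+1}.
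\]
Hence $\int z^2\phi^2\le6\mathcal E/n^2$. By \eqref{sandwich}, $\phi\ge z-a$, and therefore
\[
6\mathcal E\ge n^2a^2J(a)=J(1-a)\ge J(1-a+\epsilon).
\]

Suppose $\bar u>a$. Since $|x-x_0|\le\sqrt2$ when $\inner x{x_0}\ge0$, \eqref{sandwich} gives
\[
\bigl(\inner x{x_0}-(1-a+\epsilon)\bigr)_+\le|\phi|+\sqrt2\,|T(x)-x|.
\]
Taking $L^2$ norms, $J(1-a+\epsilon)\le(1+\sqrt2)^2\mathcal E\le6\mathcal E$.
\end{proof}

We record a lower bound for $J$ in terms of $\Gamma(b):=\Vol\{x_1\ge b\}$. Let $0\le b=\cos R<1$. For $s\in[0,1]$ we have $\cos sR-b\ge(1-s)(1-b)$ and $V(sR)\ge s^nV(R)$. Hence
\begin{equation}\label{Jlower}
J(b)\ge(1-b)^2\Gamma(b)\int_0^1(1-s)^2ns^{n-1}ds=\frac{2(1-b)^2\,\Gamma(b)}{(n+1)(n+2)}.
\end{equation}

\begin{rmk}\label{rmk:compare}
The constant in \cite[Theorem 1.2]{KW} is
\[
\Delta_1(n)=\frac{(2/\pi)^{n+2}\,\Vol(\S^{n-2})}{n(n+1)(n+2)}\int_0^{\pi/2}\cos^{n+2}\phi\,\sin^{n-2}\phi\,d\phi.
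\]
Let $b_n$ be the volume of the unit ball of $\R^n$. Replacing $\cos^{n+2}$ by $\cos^n$ shows that $(n+1)(n+2)\Delta_1(n)\le(2/\pi)^{n+2}2^{-n}b_n$. Also $\Lambda_n\ge J(\frac12)/12$ and $\Gamma(\frac12)\ge(\sqrt3/2)^nb_n$. So \eqref{Jlower} gives
\[
\Lambda_n\ge\tfrac1{10}\bigl(\pi\sqrt3/2\bigr)^n\Delta_1(n).
\]
The factor exceeds $1$ for $n\ge3$. For $n=2$ we have $\Lambda_2=\pi/144>1/(4\pi^3)=\Delta_1(2)$.
\end{rmk}

\section{Splitting}\label{sec:split}

Call a plan \emph{short} if it is supported in $\{\inner xy\ge0\}$. The next lemma rests on the structure found by Gangbo and McCann, in particular their sole supplier lemma \cite[Lemma 2.5]{GM}. We give a direct proof.

\begin{lemma}\label{lem:short}
Let $\mu,\nu$ be arbitrary probability measures with no short optimal plan. If $\mu_k\to\mu$ and $\nu_k\to\nu$ weakly, and $\mu_k,\nu_k$ have smooth positive densities, then $(\mu_k,\nu_k)$ splits for all large $k$.
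\end{lemma}

\begin{proof}
Weak limits of short optimal plans are short and optimal. So it suffices to show that an optimal Borel map $T$ between smooth positive densities induces a short plan.

The map $T$ is monotone on a set $X$ of full measure. If the plan is not short, Lusin's theorem gives a compact set $Y\subset X$ of positive volume on which $T$ is continuous and $m(x):=-2\inner x{T(x)}\ge\epsilon>0$. Put $R(x):=T(x)+m(x)x\in\S^n$. For $x,z\in Y$,
\[
\inner{x-z}{R(x)-R(z)}\ge(m(x)+m(z))(1-\inner xz)\ge\epsilon|x-z|^2.
\]
Thus $R|_Y$ has a Lipschitz inverse, and the compact set $R(Y)$ has positive volume. The target density is positive, so $T(z)=R(x)$ for some $z\in X$ and $x\in Y$. Then
\[
0\le\inner{x-z}{T(x)-T(z)}=-m(x)(1-\inner xz).
\]
So $z=x$ and $T(x)=R(x)$, which is impossible.
\end{proof}

In the rest of the paper, $\theta(x)$ denotes the distance from $x$ to $e_1$.

\begin{lemma}\label{lem:example}
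If a modulus $\Omega$ violates \eqref{crit}, there are continuous $f,g$ with $\osc_sf,\osc_sg\le\Omega(s)/2$ for which no optimal plan is short.
\end{lemma}

\begin{proof}
For $0\le\theta\le\theta_0$, the set where $|\sigma(r)-r|\le\sigma(\theta)-\theta$ is the interval $[\theta,\sigma(\theta)]$. So $r\mapsto|\sigma(r)-r|$ preserves Lebesgue measure on $[0,\pi]$. Define
\[
F(\theta):=\frac12\int_\theta^\pi\Omega'(|\sigma(r)-r|)\,dr+\text{const}.
\]
Since $\Omega'$ is nonnegative and nonincreasing, $|F(\theta)-F(\theta')|\le\frac12\Omega(|\theta-\theta'|)$. Moreover
\[
F(\theta)-F(\sigma(\theta))=\tfrac12\Omega(\sigma(\theta)-\theta)\qquad(0\le\theta\le\theta_0).
\]
Let $f(x)=F(\theta(x))$ and $g(x)=F(\pi-\theta(x))$, with the constant chosen to give mass one. By \eqref{ode2}, $\sigma$ preserves the measure $e^F\sin^{n-1}\theta\,d\theta$. So $\tau$ is the increasing rearrangement from $\theta_\#\mu$ to $\theta_\#\nu$.

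Suppose that $\gamma$ is a short optimal plan, and let $\bar\gamma$ be the law of $(\theta,\phi)=(\theta(x),\theta(y))$. We have $\inner xy\le\cos(\phi-\theta)$, and every plan between $\theta_\#\mu$ and $\theta_\#\nu$ lifts along meridians to a plan for which equality holds. Hence $\bar\gamma$ maximizes $\int\cos(\phi-\theta)$. Any two points of its support then satisfy the monotonicity inequality
\[
\sin\frac{\theta-\theta'}2\,\sin\frac{\phi-\phi'}2\,\cos\frac{(\phi-\theta)+(\phi'-\theta')}2\ge0.
\]
On the support $|\phi-\theta|\le\pi/2$. If $\theta<\theta'$ and $\phi>\phi'$, the two displacements differ, so the cosine is positive and the inequality fails. Thus $\bar\gamma$ is the increasing plan, and its support is the graph of $\tau$.

By duality there are Lipschitz functions with $U(\theta)+\bar U(\phi)\ge\cos(\phi-\theta)$, with equality on that graph. Almost everywhere, $U'(\theta)=\sin\delta(\theta)$. Since $\tau^{-1}(\pi-\theta)=\pi-\tau(\theta)$, also $\bar U'(\pi-\theta)=-\sin\delta(\theta)$. Integrating from $\theta_0$ gives
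\[
2\Phi(\theta)=U(\theta)+\bar U(\pi-\theta)-\cos(\pi-2\theta)\ge0,
\]
contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:Wexample}
Let $n\ge2$ and let $\mu$ be uniform. There is a probability measure $\nu$ with $W_2^2(\mu,\nu)<750\Lambda_n/\Vol(\S^n)$ for which no optimal plan is short.
\end{lemma}

\begin{proof}
Write $a=a_n$ and $1-a=\cos r$, so that $\pi/3\le r<\pi/2$. Put
\[
v_1(y):=\max\{1-a,y_1\},\qquad u_1(x):=\max_y\bigl(\inner xy-v_1(y)\bigr).
\]
If $\theta(x)\ge r$, the maximum is attained at $T_1(x):=x$. If $0<\theta(x)<r$, it is attained at the point $T_1(x)$ of the meridian through $x$ at distance $r$ from $e_1$. Indeed, $\cos(\phi-\theta)-\max\{\cos r,\cos\phi\}$ increases in $\phi$ on $[0,r]$ and decreases on $[r,\pi]$. We have $u_1(e_1)=0$, and the choice $y=x$ gives $u_1(x)\ge\min\{a,1-x_1\}$. For $\theta\le r$ we have $\cos\theta-\cos r\ge\sin\frac{r-\theta}2$, so
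\[
\int\tfrac12|T_1(x)-x|^2\,d\Vol=\int_{\{\theta<r\}}2\sin^2\frac{r-\theta}2\,d\Vol\le2J(1-a).
\]

For small $\eta>0$, let $u(x):=\max\{u_1(x),x_2+\eta\}$, and let $v:=v_1$ except that $v(e_2):=-\eta$. Put $N:=\{x_2+\eta\ge u_1\}$. Define $T:=e_2$ on $N$ and $T:=T_1$ elsewhere, and let $\nu:=T_\#\mu$. Then $u(x)+v(y)\ge\inner xy$, with equality on the graph of $T$, so $T$ is optimal. Equality at $(x,e_2)$ holds only for $x\in N$, and $\nu(\{e_2\})\ge\mu(N)$. So every optimal plan sends almost all of $N$ to $e_2$. Since $N$ is a neighborhood of $e_1$, no optimal plan is short.

On $N$ the cost is $1-x_2\le1+\eta$, and
\[
N\subset\{x_2\ge a-\eta\}\cup\{x_1+x_2\ge1-\eta\}.
\]
Hence, as $\eta\to0$,
\[
\Vol(\S^n)\,W_2^2(\mu,\nu)\le2J(1-a)+\Gamma(a)+\Gamma(2^{-1/2})+o(1).
\]
Now $\Gamma(2^{-1/2})\le(2^{-1/2}-\frac12)^{-2}J(\frac12)\le24J(1-a)$. If $a\ge2^{-1/2}$, the same bound holds for $\Gamma(a)$. Otherwise \eqref{Jlower} and $(n+1)(n+2)\le3n^2$ give
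\[
\Gamma(a)\le\frac{3\,n^2a^2J(a)}{2a^2(1-a)^2}\le35J(1-a).
\]
The total is at most $61J(1-a)+o(1)=732\Lambda_n+o(1)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first isolate the analytic part of the continuity method of \cite{KW}. The second derivative estimate is a special case of that of Ma, Trudinger and Wang \cite{MTW}, and is short enough here to include.

\begin{lemma}\label{lem:cont}
Let $e^{f_\lambda}$ and $e^{g_\lambda}$ be probability densities, with $f_\lambda$ and $g_\lambda$ smooth on $\S^n\times[0,1]$. Normalize solutions of \eqref{eqn} to have mean zero.
\begin{enumerate}
\item[(a)] A solution at $\lambda_0$ extends to a family of solutions for $\lambda$ near $\lambda_0$, continuous in $C^2$.
\item[(b)] If $u_k$ are solutions at $\lambda_k\to\lambda$ and $\sup_k\|Du_k\|<1$, then a subsequence converges smoothly to a solution at $\lambda$.
\end{enumerate}
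\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:dual}, the operator
\[
u\mapsto e^{g_\lambda\circ T}\det w/\beta-e^{f_\lambda}
\]
sends admissible $C^{2,\alpha}$ functions to $C^\alpha$ functions of mean zero. Its linearization is elliptic with no zeroth order term. It has index zero, and by the strong maximum principle its kernel consists of the constants. So it is an isomorphism between the subspaces of mean zero. The implicit function theorem and Schauder theory give the claim.

(b) Write the equation as $\log\det w=\psi(x,Du)$. On the relevant range of gradients, $\psi$ and its derivatives are uniformly bounded. At a maximum point of $\Delta u$, put $m=|D^2u|$. There $D\Delta u=0$, so Bochner's formula gives
\[
\Delta\beta\le-\frac{\Delta|Du|^2}{2\beta}\le-m^2.
\]
Commuting derivatives on the sphere gives $\Delta(u_{ij})=(\Delta u)_{ij}+O(m)$ and $\Delta Du=D\Delta u+(n-1)Du$. By the concavity of $\log\det$, at this point
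\[
-C(1+m^2)\le\Delta[\psi(x,Du)]\le w^{ij}\Delta w_{ij}\le(Cm-m^2)\tr w^{-1}.
\]
So either $m\le C$ or $\tr w^{-1}\le C$. In the second case $\det w\le C$ again gives $m\le C$. Hence $\tr w\le C$ on all of $\S^n$. As $\det w$ is bounded below, $C^{-1}\Id\le w\le C\,\Id$.

The equation is now uniformly elliptic and concave in $D^2u$. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} bound all derivatives, and limits remain admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Assume \eqref{crit}. Let $f_\lambda$ and $g_\lambda$ be $\lambda f$ and $\lambda g$ plus normalizing constants. For $\lambda<1$,
\[
\osc_sf_\lambda+\osc_sg_\lambda\le\lambda\Omega(s)<\Omega(s)\qquad(0<s\le\pi),
\]
so Proposition~\ref{prop:twopoint} applies to every solution. The set of $\lambda\in[0,1)$ that admit a solution contains $0$, where $u=0$. By Lemma~\ref{lem:cont} it is open and closed in $[0,1)$. Letting $\lambda\to1$ and using Lemma~\ref{lem:cont}(b) again, we get a solution for $(\mu,\nu)$ that satisfies \eqref{twopoint} and $d(x,T(x))\le\delta_0$. The pair is regular by Lemma~\ref{lem:optimal}.

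If \eqref{crit} fails, smooth the functions of Lemma~\ref{lem:example}, add normalizing constants, and apply Lemma~\ref{lem:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) follow from Theorem~\ref{thm:mod} with $\Omega(s)=Ls$ and Lemma~\ref{lem:linear}. Part (iii) is Lemma~\ref{lem:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
By symmetry we may assume $\min\rho\ge\min\bar\rho$. Choose $\epsilon>0$ with
\[
W_2^2(\mu,\nu)<\tfrac1{12}J(1-a_n+\epsilon)\min\rho.
\]
For $\nu_\lambda:=(1-\lambda)\mu+\lambda\nu$ we have $W_2^2(\mu,\nu_\lambda)\le\lambda W_2^2(\mu,\nu)$. Let $\mathcal I$ be the set of $\lambda\in[0,1]$ for which $(\mu,\nu_\lambda)$ has a solution with
\[
Z(x,y):=u(x)+v(y)-\inner xy\ge0\qquad\text{for all }x,y.
\]
It contains $0$. By Proposition~\ref{prop:W}, such a solution has $Z>0$ on $\{\inner xy\le\epsilon\}$. In particular $\beta>\epsilon$, so $\mathcal I$ is closed by Lemma~\ref{lem:cont}(b).

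The nearby solutions given by Lemma~\ref{lem:cont}(a) still have $Z>0$ on $\{\inner xy\le0\}$. At a minimum point with $\inner xy>0$, Remark~\ref{rmk:critical} gives $Z=0$. So $\mathcal I$ is open. Hence $1\in\mathcal I$, and Lemma~\ref{lem:optimal} applies.

For the last assertion, approximate the measure $\nu$ of Lemma~\ref{lem:Wexample} weakly by measures with smooth positive densities. Since $W_2$ is weakly continuous, Lemma~\ref{lem:short} gives the required pair.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:osc}]
Apply Theorem~\ref{thm:mod} with $\Omega(s)=\min\{Ls,2\log K_n\}$, where $L>\|Df\|+\|Dg\|$. We must check \eqref{crit}. By \eqref{ode}, $V(\tau(\theta))\le K_nV(\theta)$, with strict inequality at $\theta_0$. Thus $V(\pi-\theta_0)<K_nV(\theta_0)$, which means $\theta_0>\pi/4$.

The ratio $V(3s)/V(s)$ is nonincreasing on $(0,\pi/3]$, because $V'(3s)/V'(s)=(1+2\cos2s)^{n-1}$ is. For $s\le\pi/4$ we therefore have
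\[
V(\tau(s))\le K_nV(s)\le V(3s).
\]
By Lemma~\ref{lem:model}(c), the integrand in \eqref{crit} is nonnegative.

Now let $AB>K_n^2$. Take $\rho$ proportional to $A$ on $\{\theta\le\pi/4\}$ and to $1$ elsewhere. Take $\bar\rho$ proportional to $B$ on $\{\theta\ge3\pi/4\}$ and to $1$ elsewhere. Then
\[
\mu\{\theta\le\pi/4\}=\frac A{A+K_n}>\frac{K_n}{K_n+B}=\nu\{\theta\le3\pi/4\},
\]
so there is no short plan at all. Smooth the two densities and apply Lemma~\ref{lem:short}.
\end{proof}

\end{document}
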